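\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\cond}{\mathbf{c}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\var}{\mathfrak{v}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\GL}{\operatorname{GL}}
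\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{A short proof of the joint equidistribution of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nordentoft and Toma proved under GRH that the mass of a Hecke--Maa{\ss} newform of prime level $q$, carried by the Hecke correspondence into the square of a compact arithmetic surface, equidistributes at the rate $(\log q)^{-1/4+\eps}$. We give a short proof with the same hypothesis and the same rate. We bound the underlying fractional moment by averaging Soundararajan's inequality over a set of large values and applying a form of Chang's lemma. This needs no trace formula and no division of the values into ranges.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
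\tableofcontents

\section{Introduction}
Quantum unique ergodicity, as conjectured by Rudnick and Sarnak \cite{RS}, predicts that eigenfunctions of large eigenvalue spread their mass evenly over a hyperbolic surface. On arithmetic surfaces one may let the level grow instead, following Kowalski--Michel--VanderKam \cite{KMV}. This paper concerns a joint version of the level problem, introduced by Nordentoft and Toma \cite{NT}.

Let $B$ be an indefinite quaternion division algebra over $\Q$ of discriminant $D$. A maximal order and an Eichler suborder of prime level $q\nmid D$ give compact surfaces $Y_1$ and $Y_q$, with hyperbolic probability measures $\mu_1$ and $\mu_q$. The two degeneracy maps $\alpha_q,\beta_q\colon Y_q\to Y_1$ combine into the \emph{Hecke correspondence}
\[
\iota_q=(\alpha_q,\beta_q)\colon Y_q\to Y_1\times Y_1.
\]
It is conjectured in \cite{NT}, also for general levels and for the split algebra, that $(\iota_q)_*(|F|^2\mu_q)$ tends to $\mu_1\otimes\mu_1$ along any sequence of normalized newforms $F$ of growing level. Our aim is a simpler proof of the main result of that paper, \cite[Thm.~1.1]{NT}.

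\begin{theorem}[Nordentoft--Toma]\label{thm:main}
Assume the Generalized Riemann Hypothesis (GRH). Let $q\nmid D$ be prime and let $F$ be a Hecke--Maa{\ss} newform on $Y_q$ with $\int|F|^2\,d\mu_q=1$. For every smooth function $\psi$ on $Y_1\times Y_1$ and every $\eps>0$,
\[
\int_{Y_q}(\psi\circ\iota_q)\,|F|^2\,d\mu_q=(\mu_1\otimes\mu_1)(\psi)+O_{B,\eps}\bigl(\|\psi\|_{C^A}(\log q)^{-1/4+\eps}\bigr),
\]
where $A$ is an absolute constant.
\end{theorem}

As in \cite{NT}, the estimate is effective and uniform in the eigenvalue of $F$, and the Ramanujan conjecture is not assumed.

\subsection{Comparison with earlier work}
Projection to one factor gives the analogue for $B$ of the conjecture of \cite{KMV}. Nelson \cite{Nel} proved that conjecture for holomorphic newforms of square-free level. For Maa{\ss} forms on the modular surface, an unconditional logarithmic rate in the eigenvalue aspect has just been obtained by Huang, Thorner and Zenz, independently, and an extension to the level aspect is announced (see \cite{Hua, Zen}). The arguments of \cite{Nel} and \cite{Hua} expand the form at a cusp and concern a single factor.

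The joint problem is modelled on the mixing conjecture of Michel--Venkatesh \cite{MV}. Its treatment in \cite{NT} follows Lester--Radziwi{\l}{\l} \cite{LR}, Blomer--Brumley \cite{BB} and Blomer--Brumley--Khayutin \cite{BBK}: one reduces to a fractional moment of $L$-functions and bounds it under GRH by the method of Soundararajan \cite{Sou}. For joinings of distinct Linnik problems, Blomer--Brumley--Radziwi{\l}{\l} \cite{BBR} have since replaced GRH by a much weaker hypothesis, using mollifiers. For Theorem~\ref{thm:main} we know of no earlier proof besides that of \cite{NT}. We keep their reduction and change the way the moment is bounded.

\subsection{Proof sketch}
Take $\psi=f_1\otimes f_2$, where $f_1,f_2$ are non-constant Hecke--Maa{\ss} forms on $Y_1$. After a spectral expansion on $Y_q$, the Watson--Ichino formula leaves us with the average of $\Lc(\varphi)^{1/2}$ over the newforms $\varphi$ of level $q$ and small eigenvalue, where
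\begin{equation}\label{eq:L}
\Lc(\varphi)=|L(1/2,F\otimes F\otimes\varphi)\,L(1/2,f_1\otimes f_2\otimes\varphi)|.
\end{equation}
One expects $\log\Lc$ to be roughly Gaussian, with a certain mean $\mean$ and variance $\var$.

Let $S$ be \emph{any} subset of the family and write its measure as $e^{-H}$. The average of a Gaussian variable over an event of probability $e^{-H}$ is at most $\mean+\sqrt{2H\var}$. We show that the average of $\log\Lc$ over $S$ obeys nearly the same bound:
\begin{equation}\label{eq:key-intro}
\E_S\log\Lc\leq\mean+\sqrt{2(H+1)\var}+\eps H+O_\eps(1).
\end{equation}
Indeed, under GRH, $\log\Lc$ is bounded above by a Dirichlet polynomial of length about $q^{1/(2\eps H)}$, up to an error $O(\eps H)$. By H\"older's inequality with exponent about $2H$, the primes below $q^{1/(2H)}$ contribute the square root in \eqref{eq:key-intro}. By H\"older's inequality with exponent about $2\eps H$, the other non-constant terms contribute $o(H)$.

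Now take $S$ to be the set on which $\Lc$ exceeds a given value. Then \eqref{eq:key-intro} is a lower bound for $H$, that is, a tail bound for $\Lc$. It shows that the average of $\Lc^{1/2}$ is $O_\eps(e^{\mean/2+(1+\eps)\var/8})$. Finally, up to smaller terms,
\[
\frac{\mean}{2}+\frac{\var}{8}\approx-\frac18\sum_{p<q}\frac{(\lambda_F(p)^2-\lambda_{f_1}(p)\lambda_{f_2}(p))^2}{p},
\]
and the numerator has average value $2$ if $f_1=f_2$ and $3$ otherwise.

\subsubsection{New aspects of the proof}
The simplifications relative to \cite[Secs.~6--8]{NT} are these.
\begin{itemize}
\item In the usual form of Soundararajan's method, the length of the polynomial and the order of the moment are chosen from the size of $\log\Lc$. The best order is quadratic in that size, while the admissible order is linear, and this forces a division into ranges. We choose both from $H$. Then a single inequality, Proposition~\ref{prop:key}, does the work of the five lemmas in \cite[Table~1]{NT}.
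\item The only mean value estimate we use is Bessel's inequality near a cusp, Lemma~\ref{lem:bessel}. The Kuznetsov formula, its integral transforms and Weil's bound are not needed. Since the estimate has no error term, all moments can be taken in the Sato--Tate model. Prime powers then need no moment estimate of their own, and there is no combinatorics of Hecke relations.
\item The absence of the Ramanujan conjecture is handled by a bound for sums over primes that holds for every starting point, namely \eqref{eq:tail}. It removes the smoothing weights in one line. We also do not need to introduce $L(s,\sym^4F)$, or to compare products of $L$-values at $s=1$.
\end{itemize}

\begin{rem}
No result of \cite{NT} is used as an input, but Section~\ref{sec:reduction} is a condensed version of their reduction. Lemma~\ref{lem:central} is due to Soundararajan \cite{Sou} and Chandee \cite{Cha}, and cutting the primes at an intermediate point also comes from \cite{Sou}. Proposition~\ref{prop:chang} transposes to Hecke eigenvalues a well-known principle, found in additive combinatorics as Chang's lemma \cite{Chang} and in the analysis of Boolean functions as the level-one inequality \cite{Tal}. We have not seen it used in this way for moments of $L$-functions.
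\end{rem}

\section{The Hecke correspondence}
Fix a maximal order $\Oc\subset B$ and an embedding $B\subset M_2(\R)$. Choose $a_q\in\Oc$ of reduced norm $q$. The surfaces $Y_1$ and $Y_q$ are the quotients of $\Hb$ by the norm one units of $\Oc$ and of $\Oc\cap a_q^{-1}\Oc a_q$. The maps $\alpha_q(z)=z$ and $\beta_q(z)=a_qz$ have degree $q+1$. Write $\inner{\cdot,\cdot}_1$ and $\inner{\cdot,\cdot}_q$ for the inner products given by $\mu_1$ and $\mu_q$. The $q$-th Hecke operator $\tilde T_q$ on $Y_1$, normalized to fix the constants, is self-adjoint and satisfies
\begin{equation}\label{eq:hecke}
\inner{\alpha_q^*u,\beta_q^*v}_q=\inner{u,\tilde T_qv}_1.
\end{equation}

Let $\Bc(Y_1)$ be an orthonormal basis of Hecke--Maa{\ss} forms on $Y_1$ containing $1$. Let $\Bc_\new(Y_q)$ be such a basis for the orthogonal complement of the images of $\alpha_q^*$ and $\beta_q^*$. By multiplicity one we may take all these forms to be real-valued and assume that $F\in\Bc_\new(Y_q)$. Let $\Nc$ be the set of non-constant members of the two bases.

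The Jacquet--Langlands correspondence attaches to each $\phi\in\Nc$ a cuspidal representation $\pi_\phi$ of $\PGL(2)/\Q$ of conductor $D$ or $qD$, and distinct forms give distinct representations. Let $\lambda_\phi(n)\in\R$ be its Hecke eigenvalues, $\xi_\phi(p)^{\pm1}$ its Satake parameters at unramified primes, and $1/4-s_\phi^2$ its Laplace eigenvalue. By Kim--Sarnak \cite[App.~2]{Kim},
\begin{equation}\label{eq:KS}
|\xi_\phi(p)|^{\pm1}\leq p^{7/64},\qquad s_\phi\in i[0,\infty)\cup[0,7/64].
\end{equation}
In particular, the $\tilde T_q$-eigenvalue $\tilde\lambda_f$ of a non-constant $f\in\Bc(Y_1)$ is $O(q^{-1/3})$. We put $t_\phi=\Im s_\phi$, and $t_\phi=0$ if $\phi$ is constant. The heat kernel is positive, so its trace on $Y_q$ is at most $q+1$ times its trace on $Y_1$. Hence
\begin{equation}\label{eq:weyl-law}
\#\{\varphi\in\Bc_\new(Y_q):t_\varphi\leq T\}\ll qT^2\qquad(T\geq1).
\end{equation}

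Throughout, we assume GRH and take $q$ large, as we may. Implied constants may depend on $B$, and $A$ is an absolute constant that may change from line to line. Sums over $p$ omit the primes dividing $qD$. We write $u_+=\max(u,0)$.

\section{$L$-functions and triple products}
\subsection{Automorphic facts}\label{sec:facts}
For an $L$-function $L(s)$ of conductor $N$ we write
\[
\Lambda(s)=\gamma(s)L(s),\qquad\gamma(s)=N^{s/2}\prod_j\Gamma_\R(s+\kappa_j),\qquad\cond=N\prod_j(3+|\kappa_j|),
\]
where $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. By GRH we mean that the zeros of $\Lambda$ lie on $\Re s=1/2$ for the $L$-functions in (1) and (2) below.

Suppose that $\pi_{\phi'}\cong\pi_\phi\otimes\chi$ with $\phi,\phi'\in\Nc$. Comparing central characters gives $\chi^2=1$. As both conductors are square-free, $\chi$ is unramified at every prime, so $\chi=1$. Thus no $\pi_\phi$ has a non-trivial self-twist, and no two are twists of each other. Under these conditions the lift $\sym^2\phi$ to $\GL(3)$ is cuspidal \cite{GJ}, and so is the lift $\phi\boxtimes\phi'$ to $\GL(4)$ for $\phi\neq\phi'$ \cite[Thm.~M]{Ram}. These lifts are self-dual and compatible with the local Langlands correspondence. For $p\nmid qD$,
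\begin{equation}\label{eq:lifts}
\lambda_{\sym^2\phi}(p)=\lambda_\phi(p)^2-1,\qquad\lambda_{\phi\boxtimes\phi'}(p)=\lambda_\phi(p)\lambda_{\phi'}(p).
\end{equation}
Let $\Rc$ consist of these lifts and the trivial representation $1$ of $\GL(1)$. Rankin--Selberg theory (see \cite[Sec.~5.12]{IK}) and \eqref{eq:KS} give the following.
\begin{enumerate}
\item For $\tau,\tau'\in\Rc$, the function $L(s,\tau\otimes\tau')$ is entire, except for a simple pole at $s=1$ when $\tau\cong\tau'$. Its local parameters at $p$ have modulus at most $p^{7/16}$, and $\Re\kappa_j\geq-7/16$.
\item For $\phi_1,\phi_2,\phi_3\in\Nc$, the triple product $L(s,\phi_1\otimes\phi_2\otimes\phi_3)$ equals $L(s,(\phi_1\boxtimes\phi_2)\otimes\phi_3)$ or $L(s,\phi_3)L(s,\sym^2\phi_1\otimes\phi_3)$, so its completion is entire. Its local parameters at $p$ have modulus at most $p^{21/64}$, and $\Re\kappa_j\geq-21/64$.
\end{enumerate}
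In both cases the coefficients are real and $\Lambda(s)=\pm\Lambda(1-s)$. Moreover $\cond$ is bounded by a fixed power of the product of the analytic conductors $\cond(\phi)$ of the forms involved.

\subsection{The Watson--Ichino formula}
An upper bound for the local integral at $q$ is enough for us, and one argument covers every case. The exact values are due to Watson, Nelson and Woodbury (see the references in \cite[Sec.~3.2]{NT}).

\begin{prop}\label{prop:triple}
Let $\phi_1,\phi_2,\phi_3\in\Nc$, at least one of them in $\Bc_\new(Y_q)$, and write $t_i=t_{\phi_i}$. Let $u_i=\phi_i$ if $\phi_i\in\Bc_\new(Y_q)$, and let $u_i$ be $\alpha_q^*\phi_i$ or $\beta_q^*\phi_i$ otherwise. Then
\[
\Bigl|\int_{Y_q}u_1u_2u_3\,d\mu_q\Bigr|^2\ll\frac{e^{-\pi(t_3-t_1-t_2)_+}}{q\,(1+t_1+t_2+t_3)^{1/2}}\cdot\frac{|L(1/2,\phi_1\otimes\phi_2\otimes\phi_3)|}{\prod_iL(1,\sym^2\phi_i)}.
\]
\end{prop}
\begin{proof}
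The adelic lift of $u_i$ is a pure tensor. Let $\Phi_{i,v}$ be the matrix coefficient of its component at $v$, normalized by $\Phi_{i,v}(1)=1$. Put
\[
J_v=\frac{L_v(1/2,\phi_1\otimes\phi_2\otimes\phi_3)}{\prod_iL_v(1,\sym^2\phi_i)},\qquad I_v=\frac{1}{\zeta_v(2)^2J_v}\int_{B_v^\times/\Q_v^\times}\Phi_{1,v}\Phi_{2,v}\Phi_{3,v}\,dg,
\]
where $\PGL_2(\Z_p)$ has volume one for $p\nmid D$. Ichino's formula \cite[Thm.~1.1]{Ich} states that
\[
\Bigl|\int_{Y_q}u_1u_2u_3\,d\mu_q\Bigr|^2=C_B\,\frac{L(1/2,\phi_1\otimes\phi_2\otimes\phi_3)}{\prod_iL(1,\sym^2\phi_i)}\,J_\infty\prod_{v\mid qD\infty}I_v,
\]
with $C_B$ depending only on $B$. By \eqref{eq:KS}, $J_p\asymp1$ for $p\mid qD$. For $p\mid D$ the group is compact, so $I_p\ll1$.

At $q$, the Eichler order determines an oriented edge $e$ in the tree of $\PGL_2(\Q_q)$, whose stabilizer has volume $1/(q+1)$. Each local vector is either the newvector in an unramified twist of the Steinberg representation, or the spherical vector at an endpoint of $e$. Suppose that the midpoints of $e$ and $ge$ are at distance $\ell$; there are at most $4q^\ell$ such oriented edges $ge$. In the Steinberg case $|\Phi_{i,q}(g)|=q^{-\ell}$ (see \cite[Sec.~4]{Nel}). In the spherical case $g$ moves the endpoint by a distance between $\ell-1$ and $\ell+1$, so Macdonald's formula \cite[Thm.~4.6.6]{Bump} and \eqref{eq:KS} give $|\Phi_{i,q}(g)|\leq(\ell+2)q^{-(\ell-1)/3}$. At least one vector is Steinberg, and $|\Phi_{i,q}|\leq1$ always, so
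\[
I_q\ll\frac1q\Bigl(1+\sum_{\ell\geq1}(\ell+2)q^{-(\ell-1)/3}\Bigr)\ll\frac1q.
\]

By \cite[Thm.~3]{Wat} (see \cite[Sec.~4]{HK} for this formulation), $I_\infty$ vanishes if the product of the three parities is odd. Otherwise $I_\infty$ is a constant and
\[
J_\infty\asymp\frac{\prod_{\pm,\pm,\pm}\Gamma\bigl(\frac14+\frac12(\pm s_{\phi_1}\pm s_{\phi_2}\pm s_{\phi_3})\bigr)}{\prod_i\Gamma(\frac12+s_{\phi_i})\Gamma(\frac12-s_{\phi_i})}
\asymp e^{\pi(t_1+t_2+t_3)}\prod_{\pm,\pm}\frac{e^{-\frac\pi2|t_3\pm t_1\pm t_2|}}{(1+|t_3\pm t_1\pm t_2|)^{1/2}}.
\]
Here we used Stirling's formula, and \eqref{eq:KS} keeps the arguments away from the poles. It remains to note that $\sum_{\pm,\pm}|t_3\pm t_1\pm t_2|\geq\max(4t_3,\,2(t_1+t_2+t_3))$.
\end{proof}

\section{The spectral expansion and preliminary reductions}\label{sec:reduction}
Let $f_1,f_2\in\Bc(Y_1)$, not both constant, and put
\[
\Psi=\alpha_q^*f_1\cdot\beta_q^*f_2,\qquad R=1+t_{f_1}+t_{f_2}.
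\]
Theorem~\ref{thm:main} follows from the estimate
\begin{equation}\label{eq:weyl-sum}
\inner{\Psi,F^2}_q\ll_\eps R^A(\log q)^{-1/4+\eps}.
\end{equation}
To see this, expand $\psi$ in the basis $f_1\otimes f_2$. The constant function gives the main term. The other coefficients are $O_j(\|\psi\|_{C^{2j}}R^{-2j})$ for every $j\geq0$, so \eqref{eq:weyl-sum} can be summed by Weyl's law.

By the Sobolev inequality, $|\inner{\Psi,F^2}_q|\leq\|f_1\|_\infty\|f_2\|_\infty\ll R^A$. In proving \eqref{eq:weyl-sum} we may therefore assume that $R\leq\frac1{20}\log q$. We use two standard consequences of GRH, which are proved independently of this section in Corollaries~\ref{cor:sym2} and~\ref{cor:lindelof}:
\begin{equation}\label{eq:standard}
L(1,\sym^2\phi)\gg\frac{1}{\log\log\cond(\phi)},\qquad L(1/2,\phi_1\otimes\phi_2\otimes\phi_3)\ll_\eps\cond^\eps.
\end{equation}

\subsection{The old spectrum}
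\begin{lemma}\label{lem:old}
We have
\[
\inner{\Psi,F^2}_q=\sum_{\varphi\in\Bc_\new(Y_q)}\inner{\Psi,\varphi}_q\inner{\varphi,F^2}_q+O(R^Aq^{-1/3}).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:hecke}, the old space is the orthogonal sum of the constants and of the planes spanned by $\alpha_q^*f$ and $\beta_q^*f$, for non-constant $f\in\Bc(Y_1)$. The constants contribute $\tilde\lambda_{f_2}\inner{f_1,f_2}_1\ll q^{-1/3}$ to Parseval's formula.

The two unit vectors spanning a plane have inner product $\tilde\lambda_f$, and $|\tilde\lambda_f|\leq1/2$. So the projection of a function $u$ to this plane has norm $\ll|\inner{u,\alpha_q^*f}_q|+|\inner{u,\beta_q^*f}_q|$. For $u=F^2$ this is $O(q^{-1/3})$, uniformly in $t_F$ and $t_f$, by Proposition~\ref{prop:triple} and \eqref{eq:standard}. For $u=\Psi$, \eqref{eq:hecke} gives
\[
\inner{\Psi,\alpha_q^*f}_q=\tilde\lambda_{f_2}\inner{f_1f_2,f}_1,\qquad\inner{\Psi,\beta_q^*f}_q=\tilde\lambda_{f_1}\inner{f_1f_2,f}_1.
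\]
Finally, $\sum_f|\inner{f_1f_2,f}_1|\ll\|f_1f_2\|_{C^2}\ll R^A$ by Cauchy--Schwarz and Weyl's law.
\end{proof}

If $f_1$ or $f_2$ is constant, then $\Psi$ is old and the lemma proves \eqref{eq:weyl-sum}. From now on both are non-constant.

\subsection{Reduction to a fractional moment}
Recall $\Lc$ from \eqref{eq:L}. Put $r=2$ if $f_1=f_2$ and $r=3$ otherwise. The main estimate is the following.

\begin{theorem}\label{thm:moment}
Assume GRH. Let $t_F\leq q$, let $t_{f_1},t_{f_2}\leq\log q$, and let $1\leq T\leq\frac1{10}\log q$. Put $\Fc=\{\varphi\in\Bc_\new(Y_q):t_\varphi\leq T\}$. Then
\[
\sum_{\varphi\in\Fc}\frac{\Lc(\varphi)^{1/2}}{L(1,\sym^2\varphi)}\ll_\eps qT^2(\log q)^{-r/8+\eps}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:moment}]
By Proposition~\ref{prop:triple} and \eqref{eq:standard}, the sum in Lemma~\ref{lem:old} is
\[
\ll\frac{(\log\log(q+t_F))^2}{q\,(1+t_F)^{1/4}}\sum_{\varphi\in\Bc_\new(Y_q)}e^{-(t_\varphi-R)_+}\frac{\Lc(\varphi)^{1/2}}{L(1,\sym^2\varphi)},
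\]
and the last quotient is $O_\eps((q+t_F+t_\varphi)^\eps)$. If $t_F>q$, the whole expression is thus $O(R^3q^{-1/5})$ by \eqref{eq:weyl-law}. If $t_F\leq q$, then for the same reason the forms with $t_\varphi>\lfloor\frac1{10}\log q\rfloor$ contribute $O(q^{-1/21})$, because $R\leq\frac1{20}\log q$. Split the remaining forms according to $T-1\leq t_\varphi\leq T$, with $T$ a positive integer. By Theorem~\ref{thm:moment} they contribute
\[
\ll_\eps(\log q)^{-r/8+2\eps}\sum_{T\geq1}T^2e^{-(T-R)_+}\ll R^3(\log q)^{-1/4+2\eps}.
\]
This proves \eqref{eq:weyl-sum}.
\end{proof}

We keep the notation and the assumptions of Theorem~\ref{thm:moment} in the remaining sections.

\section{A random model for Hecke polynomials}
Let $\theta_p\in[0,\pi]$, for $p\nmid qD$, be independent random angles with the Sato--Tate law $\frac2\pi\sin^2\theta\,d\theta$. Define $X(n)$ multiplicatively by $X(p^j)=\sin((j+1)\theta_p)/\sin\theta_p$. The variables $X(n)$ are orthonormal and satisfy the same Hecke relations as the numbers $\lambda_\varphi(n)$.

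A \emph{Hecke polynomial of length $x$} is a formal sum $P=\sum c_n\lambda(n)$ over $n\leq x$ with $(n,qD)=1$, where $c_n\in\R$. Substituting $\lambda_\varphi(n)$ or $X(n)$ for $\lambda(n)$ gives $P(\varphi)$ or $P(X)$, and $\E P(X)^2=\sum c_n^2$. By the Hecke relations, $P^k$ is a Hecke polynomial of length $x^k$, compatibly with both substitutions. We call $P$ \emph{$v$-subgaussian} if $\E e^{tP(X)}\leq e^{vt^2/2}$ for all $t\in\R$. The following facts are standard.

\begin{lemma}\label{lem:model}\leavevmode
\begin{enumerate}
\item The polynomial $\sum_pc_p\lambda(p)$ is $(\sum_pc_p^2)$-subgaussian.
\item Let $P=\sum_pP_p$, where $P_p$ is a linear combination of the $\lambda(p^j)$ with $j\geq1$, and $|P_p(X)|\leq b_p$. Then $P$ is $(\sum_pb_p^2)$-subgaussian.
\item If $P$ is $v$-subgaussian, then $\E P(X)^{2k}\leq2(2kv/e)^k$ for all integers $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
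By independence, it suffices to prove (1) and (2) for a single prime. The odd moments of $X(p)$ vanish and the even ones are the Catalan numbers, so
\[
\E e^{tX(p)}=\sum_{n\geq0}\frac{t^{2n}}{n!\,(n+1)!}\leq e^{t^2/2}.
\]
Since $\E P_p(X)=0$, convexity gives $\E e^{tP_p(X)}\leq\cosh(tb_p)\leq e^{b_p^2t^2/2}$. For (3), combine $u^{2k}\leq(2k/(et))^{2k}e^{t|u|}$ with $\E e^{t|P(X)|}\leq2e^{vt^2/2}$, and take $t=\sqrt{2k/v}$.
\end{proof}

\section{Analytic and automorphic tools}
\subsection{Bessel's inequality}
The family $\Fc$ is dominated by the model in mean square. This is an easy range of the spectral large sieve (compare \cite{DI}), in which the classical argument with Poincar\'e series has no off-diagonal terms.

\begin{lemma}\label{lem:bessel}
There is a constant $C_0$, depending only on $B$, such that every Hecke polynomial $P$ of length $\sqrt q$ satisfies
\[
\sum_{\varphi\in\Fc}\frac{P(\varphi)^2}{L(1,\sym^2\varphi)}\leq C_0\,qT^2\,\E P(X)^2.
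\]
\end{lemma}
\begin{proof}
Let $N=qD$ and work in $L^2(\Gamma_0(N)\backslash\Hb,\,y^{-2}dx\,dy)$. The newforms
\[
\varphi^*(x+iy)=\sum_{n\neq0}\lambda_\varphi(n)\sqrt y\,K_{s_\varphi}(2\pi|n|y)e^{2\pi inx}
\]
of the representations $\pi_\varphi$ are pairwise orthogonal; here $\lambda_\varphi(-n)=\pm\lambda_\varphi(n)$. As $N$ is square-free, the Rankin--Selberg formula gives $\|\varphi^*\|^2\asymp NL(1,\sym^2\varphi)/\cos(\pi s_\varphi)$.

No two points of the strip $0\leq x<1$, $y>1/N$ are equivalent under $\Gamma_0(N)$, since a matrix with lower left entry $c\neq0$ sends height $y$ to height at most $1/(c^2y)<1/N$. Let $W(y)=y^{3/2}$ for $q^{-1/2}\leq y\leq T$, and $W(y)=0$ otherwise. If $P=\sum c_n\lambda(n)$, then
\[
g(x+iy)=\sum_nc_nn^{-1/2}W(ny)e^{2\pi inx}
\]
vanishes for $y<1/q$. We may thus regard $g$ as a function on $\Gamma_0(N)\backslash\Hb$ supported on the image of the strip. Integrating first over $x$, we find
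\[
\|g\|^2\leq T^2\sum_nc_n^2,\qquad\inner{\varphi^*,g}=P(\varphi)\int_{q^{-1/2}}^TK_{s_\varphi}(2\pi y)\,dy.
\]

Taken over $(0,\infty)$, the last integral equals $1/(4\cos(\pi s_\varphi/2))\geq\frac14e^{-\pi T/2}$. Since $|K_{s_\varphi}(2\pi y)|\leq K_{1/2}(2\pi y)=\frac12y^{-1/2}e^{-2\pi y}$, the truncation changes it by at most $q^{-1/4}+e^{-2\pi T}\leq\frac18e^{-\pi T/2}$. Here we used $1\leq T\leq\frac1{10}\log q$. The square of the truncated integral is therefore $\gg1/\cos(\pi s_\varphi)$. The lemma now follows from Bessel's inequality $\sum_\varphi|\inner{\varphi^*,g}|^2/\|\varphi^*\|^2\leq\|g\|^2$.
\end{proof}

\subsection{$L$-functions at $s=1$}
The first estimate below is of a type going back to Littlewood; compare \cite[Lemma~5]{BB}. What matters in the second is that the exponent is less than $1$ and that $y$ is unrestricted.

\begin{lemma}\label{lem:primes}
Let $\tau,\tau'\in\Rc$, and let $Q\geq10$ satisfy $\log\cond(\tau\otimes\tau')\ll\log Q$. Put $\delta=1$ if $\tau\cong\tau'$ and $\delta=0$ otherwise. Put $G(s)=\log(L(s,\tau\otimes\tau')\zeta(s)^{-\delta})$ and $Q_0=(\log Q)^{2.1}$. Then
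\begin{align}
\sum_{p\leq y}\frac{\lambda_\tau(p)\lambda_{\tau'}(p)}p&=\delta\log\log y+G(1)+O(1)&&(y\geq Q_0),\label{eq:pnt}\\
\sum_{y<p\leq Q}\frac{\lambda_\tau(p)\lambda_{\tau'}(p)}p&\ll\Bigl(\frac{\log Q}{\log y}\Bigr)^{0.95}&&(1<y\leq Q).\label{eq:tail}
\end{align}
\end{lemma}
\begin{proof}
By GRH, $G$ is holomorphic for $\Re s>1/2$. The convexity bound and the Borel--Carath\'eodory theorem, applied to each of the two $L$-functions with its pole removed, give $G(s)\ll\log(Q(2+|\Im s|))$ for $\Re s\geq0.51$. Write $G(s)=\sum b(n)n^{-s}$, so that $b(n)\ll n^{7/16}$. For $y\geq Q_0$, Perron's formula and a shift to $\Re s=-0.49$ give
\[
\sum_{n\leq y}\frac{b(n)}n=\frac1{2\pi i}\int_{1/2-iy^2}^{1/2+iy^2}G(1+s)\frac{y^s}s\,ds+O(1)=G(1)+O\Bigl(1+\frac{\log(Qy)\log y}{y^{0.49}}\Bigr).
\]
The error is $O(1)$ because $2.1\cdot0.49>1$. The higher prime powers contribute $O(\sum_pp^{-9/8})=O(1)$, and so do the primes dividing $qD$. At the other primes $b(p)=\lambda_\tau(p)\lambda_{\tau'}(p)-\delta$, so \eqref{eq:pnt} follows from Mertens' theorem.

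For $y\geq Q_0$, the sum in \eqref{eq:tail} is $\delta\log(\log Q/\log y)+O(1)$ by \eqref{eq:pnt}. For $y<Q_0$ we must add the primes in $(y,Q_0]$, which contribute
\[
\ll Q_0^{7/16}\leq(\log Q)^{0.92}\ll(\log Q/\log Q_0)^{0.95}\leq(\log Q/\log y)^{0.95}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:sym2}
For all $\phi\in\Nc$,
\[
(\log\log\cond(\phi))^{-1}\ll L(1,\sym^2\phi)\leq\exp\bigl(O((\log\cond(\phi))^{0.92})\bigr).
\]
\end{cor}
\begin{proof}
Take $\tau=\sym^2\phi$, $\tau'=1$, $Q=\cond(\phi)$ and $y=Q_0$ in \eqref{eq:pnt}, and use $-1\leq\lambda_\tau(p)\leq3p^{7/32}$.
\end{proof}

\subsection{$L$-functions at the central point}
The next lemma is the inequality of Soundararajan \cite{Sou} and Chandee \cite[Thm.~2.1]{Cha}. The latter assumes $\Re\kappa_j\geq0$, so we repeat their argument. Put $w(u)=e^{-u}(1-u)_+$.

\begin{lemma}\label{lem:central}
Let $L(s)=L(s,\phi_1\otimes\phi_2\otimes\phi_3)$ with $\phi_i\in\Nc$, and write $\log L(s)=\sum b(n)n^{-s}$. For $x\geq2$,
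\[
\log|L(1/2)|\leq\sum_{n\leq x}\frac{b(n)}{\sqrt n}\,w\Bigl(\frac{\log n}{\log x}\Bigr)+O\Bigl(\frac{\log\cond}{\log x}\Bigr).
\]
\end{lemma}
\begin{proof}
Put $h=1/\log x$ and $\sigma_0=1/2+h$. For $1/2<\sigma\leq2$, Stirling's formula gives $(\gamma'/\gamma)(\sigma)\ll\log\cond$. By the Hadamard factorization \cite[Thm.~5.6]{IK} and GRH,
\begin{equation}\label{eq:hadamard}
\frac{L'}L(\sigma)=\sum_{\Lambda(\rho)=0}\frac{\sigma-1/2}{|\sigma-\rho|^2}+O(\log\cond).
\end{equation}
The sum is non-negative, so $\log|L(1/2)|\leq\log L(\sigma_0)+O(h\log\cond)$.

Integrating $-(L'/L)(\sigma+s)x^ss^{-2}$ along a vertical line and moving the line to the left gives
\[
\sum_{n\leq x}\frac{b(n)\log n}{n^\sigma}\log\frac xn=-\frac{L'}L(\sigma)\log x-\Bigl(\frac{L'}L\Bigr)'(\sigma)-\sum_{L(\rho)=0}\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2}.
\]
Integrate this over $\sigma\geq\sigma_0$ and multiply by $h$. The sum in the lemma is then seen to equal
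\[
\log L(\sigma_0)+h\frac{L'}L(\sigma_0)-h\sum_{L(\rho)=0}\int_{\sigma_0}^\infty\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2}\,d\sigma.
\]
Let $Z=h^2\sum_{\Lambda(\rho)=0}|\sigma_0-\rho|^{-2}$. The middle term is $Z+O(h\log\cond)$ by \eqref{eq:hadamard}. In the last term, the zeros of $\Lambda$ contribute at most $Z/e$ in absolute value. The trivial zeros have real part at most $21/64$ and contribute $O(h^2)$. Since $Z-Z/e\geq0$, the lemma follows.
\end{proof}

\begin{cor}\label{cor:lindelof}
For all $\phi_i\in\Nc$ we have $L(1/2,\phi_1\otimes\phi_2\otimes\phi_3)\ll_\eps\cond^\eps$.
\end{cor}
\begin{proof}
Let $x$ be a large constant depending on $\eps$.
\end{proof}

\section{Averages of short polynomials over small sets}
Give each $\varphi\in\Fc$ the weight $\omega(\varphi)=(3C_0qT^2L(1,\sym^2\varphi))^{-1}$. For a non-empty set $S\subset\Fc$ and a function $u$ on it, put
\[
\omega(S)=\sum_{\varphi\in S}\omega(\varphi),\qquad H=\log\frac1{\omega(S)},\qquad\E_Su=\frac1{\omega(S)}\sum_{\varphi\in S}\omega(\varphi)u(\varphi).
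\]
Lemma~\ref{lem:bessel} with $P=1$ gives $\omega(\Fc)\leq1/3$, and Corollary~\ref{cor:sym2} gives $\omega(\varphi)\geq q^{-2}$. Hence
\begin{equation}\label{eq:H}
1\leq H\leq2\log q.
\end{equation}
Our form of Chang's lemma reads as follows.

\begin{prop}\label{prop:chang}
Let $k\geq1$ be an integer and let $P$ be a $v$-subgaussian Hecke polynomial of length $q^{1/(2k)}$. For every non-empty $S\subset\Fc$,
\[
|\E_SP|\leq\sqrt{2kv}\;e^{(H-k)/(2k)}.
\]
\end{prop}
\begin{proof}
By H\"older's inequality, Lemma~\ref{lem:bessel} applied to $P^k$, and Lemma~\ref{lem:model}(3),
\[
e^{-H}(\E_SP)^{2k}\leq\sum_{\varphi\in\Fc}\omega(\varphi)P(\varphi)^{2k}\leq\frac13\,\E P(X)^{2k}\leq\Bigl(\frac{2kv}e\Bigr)^k.\qedhere
\]
\end{proof}

\section{Bounds for the fractional moment}
We now prove Theorem~\ref{thm:moment}. Under its assumptions, every $L$-function in this section has $\log\cond\ll\log q$. Let $0<\eps<1/10$.

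\subsection{The mean and variance}
For $p\nmid qD$ put
\[
\chi_\phi(p^j)=\xi_\phi(p)^j+\xi_\phi(p)^{-j},\qquad a(p^j)=\chi_F(p^j)^2+\chi_{f_1}(p^j)\chi_{f_2}(p^j).
\]
Then $\chi_\phi(p^j)=\lambda_\phi(p^j)-\lambda_\phi(p^{j-2})$, where $\lambda_\phi(p^{-1})=0$. By \eqref{eq:KS}, $a(p^j)\ll p^{7j/32}$. The coefficient of $p^{-js}$ in the logarithm of $L(s,F\otimes F\otimes\varphi)L(s,f_1\otimes f_2\otimes\varphi)$ is $a(p^j)\chi_\varphi(p^j)/j$. We define
\[
\mean=-\frac12\sum_{p\leq q}\frac{a(p^2)}p,\qquad\var=\sum_{p\leq q}\frac{a(p)^2}p,\qquad M=\exp\Bigl(\frac{\mean}2+\frac{(1+\eps)\var}8\Bigr).
\]

\begin{lemma}\label{lem:meanvar}
We have $M\ll_\eps(\log q)^{-r/8+\eps}$. Moreover, for $1<y\leq q$,
\begin{equation}\label{eq:a-tail}
\sum_{y<p\leq q}\frac{a(p)^2}p+\Bigl|\sum_{y<p\leq q}\frac{a(p^2)}p\Bigr|\ll\Bigl(\frac{\log q}{\log y}\Bigr)^{0.95}.
\end{equation}
\end{lemma}
\begin{proof}
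Abbreviate $\lambda_i=\lambda_{f_i}(p)$, $U=\lambda_F(p)^2$ and $V=\lambda_1\lambda_2$. Then
\[
a(p)=U+V,\qquad a(p^2)=(U-2)^2+(\lambda_1^2-2)(\lambda_2^2-2).
\]
By \eqref{eq:lifts}, both $a(p)^2$ and $a(p^2)$ are fixed linear combinations of products $\lambda_\tau(p)\lambda_{\tau'}(p)$ with $\tau,\tau'\in\Rc$. So \eqref{eq:a-tail} follows from \eqref{eq:tail}.

Expanding, we find $\log M=\sum_{p\leq q}m(p)/p$ with
\[
m(p)=-\frac18(U-V)^2+\frac\eps8(U+V)^2+(U-1)+\frac{\lambda_1^2-1}2+\frac{\lambda_2^2-1}2.
\]
Here
\[
U-V=\begin{cases}\lambda_{\sym^2F}(p)-\lambda_{\sym^2f_1}(p),&f_1=f_2,\\ 1+\lambda_{\sym^2F}(p)-\lambda_{f_1\boxtimes f_2}(p),&f_1\neq f_2.\end{cases}
\]
The $r$ representations on the right are pairwise non-isomorphic: in the first case only $\sym^2F$ is ramified at $q$, and in the second the degrees differ. In the sense of \eqref{eq:pnt}, the average value of $(U-V)^2$ is therefore $r$. Likewise that of $(U+V)^2$ is at most $6$, and those of the last three terms of $m(p)$ vanish. With $q_0=(\log q)^{2.1}$, subtracting \eqref{eq:pnt} at $y=q_0$ from \eqref{eq:pnt} at $y=q$ gives
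\[
\sum_{q_0<p\leq q}\frac{m(p)}p\leq\Bigl(-\frac r8+\frac{3\eps}4\Bigr)\log\log q+O(\log\log\log q).
\]

For the small primes we use $(U+V)^2\leq2(U-V)^2+8V^2$, which gives a bound free of $F$:
\[
m(p)\leq-\frac1{16}(U-V)^2+(U-V)+O(1+\lambda_1^4+\lambda_2^4)\leq O(1+\lambda_1^4+\lambda_2^4).
\]
Since $t_{f_i}\leq\log q$, we may apply \eqref{eq:tail} to $\tau,\tau'\in\{1,\sym^2f_i\}$ with $Q=q_0$ and $y=3/2$. The primes $p\leq q_0$ thus contribute at most $O((\log\log q)^{0.95})$ to $\log M$.
\end{proof}

\subsection{Averaging over an arbitrary set}
\begin{prop}\label{prop:key}
Let $S\subset\Fc$ be a non-empty set on which $\Lc>0$, and write $\omega(S)=e^{-H}$. Then
\[
\E_S\log\Lc\leq\mean+\sqrt{2(H+1)\var}+\eps H+O_\eps(1).
\]
\end{prop}
\begin{proof}
Put
\[
k=\lceil\eps H\rceil,\qquad K=\lceil H\rceil,\qquad x=q^{1/(2k)},\qquad z=q^{1/(2K)}.
\]
By \eqref{eq:H} we have $2\leq x\leq\sqrt q$ and $1<z\leq x$. Apply Lemma~\ref{lem:central} to both factors of $\Lc(\varphi)$. The powers of the primes dividing $D$ contribute $O(1)$, so $\log\Lc(\varphi)\leq P(\varphi)+O(k)$ for the Hecke polynomial
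\[
P=\sum_{p^j\leq x}\frac{a(p^j)}{jp^{j/2}}\,w\Bigl(\frac{j\log p}{\log x}\Bigr)\bigl(\lambda(p^j)-\lambda(p^{j-2})\bigr).
\]
Write $P=c+P'+P''$, where $c$ is the constant term and $P'$ consists of the terms with $j=1$ and $p\leq z$.

The constant term comes from $j=2$. We have $w(0)=1$, $|w'|\leq2$ on $(0,1)$ and $w=0$ on $[1,\infty)$. Hence, by \eqref{eq:a-tail},
\[
c-\mean=-\int_0^1w'(u)\sum_{x^{u/2}<p\leq q}\frac{a(p^2)}{2p}\,du\ll\int_0^1\Bigl(\frac ku\Bigr)^{0.95}du\ll k.
\]

The polynomial $P'$ has length $z$. As $0\leq w\leq1$, it is $\var$-subgaussian by Lemma~\ref{lem:model}(1). Proposition~\ref{prop:chang}, with $K\geq H$ in place of $k$, gives
\[
\E_SP'\leq\sqrt{2K\var}\leq\sqrt{2(H+1)\var}.
\]

The polynomial $P''$ has length $x$. The part of $P''(X)$ belonging to a prime $p$ is
\[
\ll\mathbf 1_{p>z}\frac{|a(p)|}{\sqrt p}+\sum_{j\geq2}p^{-9j/32}\ll\mathbf 1_{p>z}\frac{|a(p)|}{\sqrt p}+p^{-9/16}.
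\]
By Lemma~\ref{lem:model}(2) and \eqref{eq:a-tail}, $P''$ is $O(H^{0.95})$-subgaussian. Since $\eps H\leq k\leq2H$, Proposition~\ref{prop:chang} gives
\[
\E_SP''\ll e^{1/(2\eps)}H^{0.975}\leq\eps H+O_\eps(1).
\]

Adding these estimates, we obtain the claim with $O(\eps H)$ in place of $\eps H$. The implied constant, like $\mean$ and $\var$, is independent of $\eps$, so it remains to rescale $\eps$.
\end{proof}

\subsection{Putting everything together}
For $u>0$ let $S_u=\{\varphi\in\Fc:\Lc(\varphi)^{1/2}>uM\}$. Suppose that $S_u$ is non-empty and write $\omega(S_u)=e^{-H}$. By Proposition~\ref{prop:key} and the inequality
\[
\frac12\sqrt{2(H+1)\var}\leq\frac{(1+\eps)\var}8+\frac{H+1}{1+\eps},
\]
we have
\[
\log(uM)\leq\frac12\,\E_{S_u}\log\Lc\leq\log M+\eta H+O_\eps(1),\qquad\eta=\frac1{1+\eps}+\frac\eps2<1.
\]
Thus $\omega(S_u)\ll_\eps u^{-1/\eta}$ for all $u>0$. Since also $\omega(S_u)\leq1$, Lemma~\ref{lem:meanvar} gives
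\[
\sum_{\varphi\in\Fc}\omega(\varphi)\Lc(\varphi)^{1/2}=M\int_0^\infty\omega(S_u)\,du\ll_\eps M\ll_\eps(\log q)^{-r/8+\eps}.
\]
By the definition of $\omega$ this is Theorem~\ref{thm:moment}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
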